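\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mah}{\operatorname{M}}

\begin{document}\title[A universal rate of Fourier decay]{On self-similar measures with a universal rate of Fourier decay in each direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a self-similar measure on the line, or a planar one generated by orientation preserving maps, which is not carried by a proper affine subspace. We prove that unless the contractions are of Pisot type, $|\widehat{\nu}(\xi)|\le C(\log^{*}|\xi|)^{-c}$, where $\log^{*}$ is the iterated logarithm. There is no further exceptional set and no algebraic, Diophantine or separation hypothesis, and the constants are locally uniform in the parameters. In particular the result covers every non-Pisot Bernoulli convolution, and every projection of a planar homogeneous measure with non-Pisot contraction. The main ingredient is a finite form of Pisot's theorem.
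\end{abstract}

\maketitle

\section{Introduction}

Let $V$ stand for $\R$ or $\C$. Take an IFS on $V$,
\begin{equation}\label{eq:ifs}
\{\varphi_{i}(w)=\lambda_{i}w+a_{i}\}_{i\in\Lambda},\qquad0<|\lambda_{i}|<1,
\end{equation}
and a self-similar measure with positive weights,
\begin{equation}\label{eq:ssm}
\nu=\sum_{i\in\Lambda}p_{i}\cdot\varphi_{i}\nu .
\end{equation}
We always assume that $\nu$ is irreducible, that is, not carried by a proper real affine subspace of $V$. For $z$ in the unit circle $S$ put $P_{z}w=\re(z\overline{w})$.

Much of what is known about the regularity of $\nu$ and of the projections $P_{z}\nu$ passes through the Fourier transform. Rapaport \cite{R2} considered planar measures with a common contraction $\lambda$, strong separation, irrational rotation and dimension above $1$. He proved that all their projections are absolutely continuous and dimension conserving, provided that $\lambda$ avoids a set of Hausdorff dimension zero. This set is removed in order to have a power decay of $\widehat{\nu}$, and it is not explicit. It cannot be dispensed with, since for suitable complex Pisot parameters $\widehat{\nu}$ does not decay and some projections are singular \cite{R1}. Recent results on absolute continuity in all directions in the plane assume instead a Diophantine condition \cite{JS} or non-linearity \cite{ARW}. It is therefore natural to ask what can be said about $\widehat{\nu}$ for every value of the parameters.

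Qualitatively the answer is known. Salem \cite{Sa1} showed that the transform of a Bernoulli convolution tends to zero when $1/\lambda$ is not a Pisot number. This was extended to general self-similar measures on the line by Li and Sahlsten \cite{LS}, Br\'emont \cite{Br}, and Varj\'u and Yu \cite{VY}, and to $\R^{d}$ by Rapaport \cite{R3}. See \cite{FY} for the homogeneous self-affine case.

Rates of decay have been obtained under three kinds of hypotheses. First, a power decay holds outside a zero dimensional set of parameters, by the argument of Erd\H{o}s and Kahane \cite{Er,Ka} and its extensions \cite{SS,So1}. Second, a power of the logarithm is known when the ratios are powers of an algebraic number whose inverse is neither Pisot nor Salem \cite{BS,VY}. For Salem Bernoulli convolutions Marshall-Maldonado and Solomyak \cite[Appendix B]{MS} found a bound of iterated logarithm type. Third, a power of the logarithm is known under Diophantine conditions, for instance on a quotient $\log|\lambda_{i}|/\log|\lambda_{j}|$ \cite{LS,BKS}.

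To our knowledge no rate was available for an arbitrary transcendental contraction, or when the quotients above are arbitrary Liouville numbers. One may suspect that none exists. Indeed, Baker and Banaji \cite{BB} have constructed self-similar measures whose transforms tend to zero as slowly as one wishes.

We shall prove that the Pisot numbers are the only source of such behaviour. Let $\Gamma$ be the multiplicative group generated by the $\lambda_{i}$. Call the IFS of \emph{Pisot type} if $\Gamma$ is discrete, and each $\theta\in\Gamma$ with $|\theta|>1$ is an algebraic integer whose conjugates, other than $\theta$ and $\overline{\theta}$, lie in the open unit disc. On the line this says that all $|\lambda_{i}|^{-1}$ are powers of one Pisot number. A more detailed form of the next theorem appears in Section \ref{sec:results}.

\begin{thm*}
Suppose that the IFS (\ref{eq:ifs}) is not of Pisot type, and that $\nu$ in (\ref{eq:ssm}) is irreducible. Then there are $C,c>0$ such that
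\[
|\widehat{\nu}(\xi)|\le C(\log^{*}|\xi|)^{-c}\quad\text{for all }\xi\in V.
\]
The same constants serve for all nearby contractions, translations and weights.
\end{thm*}

On the line the condition on the contractions is the best possible. If they are of Pisot type, then $\widehat{\nu}$ fails to tend to zero for suitable translations and weights \cite{Br,VY}. For homogeneous systems we get a better bound.

\begin{cor*}
Suppose that $\lambda_{i}=\lambda$ for all $i$, that $\nu$ is irreducible, and that $1/\lambda$ is not plus or minus a Pisot number, nor a complex Pisot number. Then
\[
|\widehat{\nu}(\xi)|\le C\exp(-c\log^{*}|\xi|)\quad\text{for all }\xi\in V .
\]
This applies to every non-Pisot Bernoulli convolution. When $V=\C$ the same bound holds for $P_{z}\nu$, uniformly in $z\in S$.
\end{cor*}

We stress what is not achieved here. One would like to know that, in the setting of \cite{R2}, all projections are absolutely continuous for every non-Pisot $\lambda$. Our rate is far too slow for the convolution argument used there, and we do not settle this question.

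The proof rests on a finite form of Pisot's theorem \cite{Pi}, which says that $\sum_{j}\Vert\xi\theta^{j}\Vert^{2}$ diverges when $\xi\ne0$ and $\theta>1$ is not a Pisot number. Here $\Vert\cdot\Vert$ is the distance to $\Z$. We show that if $|\xi|$ is about $e^{a}$, then the first $\exp(a^{4})$ terms already contribute a fixed amount. The tools for this are classical: Hankel determinants, as used by Pisot and Salem (see \cite{Sa2}), and the closedness of the set of Pisot numbers. For Salem numbers the resulting iterated logarithm is the one in \cite{MS}.

For general contractions we use a dichotomy at each scale. If $\Gamma$ contains a short word which is close to $1$, but not too close, we average $\widehat{\nu}$ along a curve, in the spirit of \cite{LS}. Otherwise the IFS is very close to one with a discrete group. That system is still not of Pisot type, and the finite form of Pisot's theorem applies to it uniformly.

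Section \ref{sec:prelim} contains notation, and the results are formulated in Section \ref{sec:results}. The finite form of Pisot's theorem is proved in Section \ref{sec:pisot}. It is applied to homogeneous self-affine measures in Section \ref{sec:affine}, and to general self-similar measures in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Put $e(x)=e^{2\pi ix}$. For a measure $\nu$ on $V$ set $\widehat{\nu}(\xi)=\int e(\re(\xi w))\,d\nu(w)$. On $\R^{d}$ we use $\langle\xi,w\rangle$ in place of $\re(\xi w)$. Since $|\cos\pi x|\le1-4\Vert x\Vert^{2}$, we have
\begin{equation}\label{eq:two}
|p\,e(x)+p'|\le p+p'-4p\Vert x\Vert^{2}\quad\text{for }0<p\le p'\text{ and }x\in\R .
\end{equation}

Define $\log^{*}x=1$ for $x\le e$, and $\log^{*}x=1+\log^{*}(\log x)$ for $x>e$. We write
\begin{equation}\label{eq:tower}
t(a)=\lceil\exp\exp a\rceil,\qquad\text{so that}\quad\log^{*}t(a)\le\log^{*}a+3\ \text{ for }a\ge1 .
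\end{equation}
The letters $C$ and $c$ denote positive constants, which may change from line to line.

\subsection{Polynomials and sequences}

For a polynomial $Q=\sum q_{l}X^{l}$ and a sequence $x=(x_{j})$, let $Q(\sigma)x$ be the sequence with terms $\sum_{l}q_{l}x_{j+l}$. With $\Vert Q\Vert_{1}=\sum|q_{l}|$ we have $\Vert Q(\sigma)x\Vert_{2}\le\Vert Q\Vert_{1}\Vert x\Vert_{2}$. The Mahler measure $\Mah(Q)$ is multiplicative, is at least $1$ for nonzero $Q\in\Z[X]$, and satisfies
\begin{equation}\label{eq:mahler}
\Mah(Q)\le\Vert Q\Vert_{1}\le2^{\deg Q}\Mah(Q).
\end{equation}
By \cite{Ma}, distinct roots $\rho,\rho'$ of an irreducible $R\in\Z[X]$ of degree $n$ satisfy
\begin{equation}\label{eq:sep}
|\rho-\rho'|\ge n^{-(n+2)/2}\Mah(R)^{-(n-1)}.
\end{equation}

\subsection{Pisot families}

Let $R\in\Z[X]$ be monic and irreducible, with no root on the unit circle. If the set of its roots of modulus greater than $1$ is nonempty, we call that set a \emph{Pisot family}. Such a set is invariant under complex conjugation. Thus (\ref{eq:ifs}) is of Pisot type exactly when $\Gamma$ is discrete and $\{\theta,\overline{\theta}\}$ is a Pisot family for all $\theta\in\Gamma$ with $|\theta|>1$.

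Two facts about a power series $g$ with integer coefficients will be needed. If in the unit disc $g$ is a quotient of two bounded holomorphic functions, then $g$ is rational \cite{C2}. If $g$ is rational, then it is a quotient of coprime integer polynomials whose denominator has constant term $1$. The latter is Fatou's lemma, see \cite[Chapter I]{Sa2}.

\section{Statement of results}\label{sec:results}

The next theorem and its corollary are proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
Let (\ref{eq:ifs}) be an IFS on $V$ which is not of Pisot type, and suppose that $\nu$ in (\ref{eq:ssm}) is irreducible.
\begin{enumerate}
\item\label{it:general} There are $C,c>0$ such that $|\widehat{\nu}(\xi)|\le C(\log^{*}|\xi|)^{-c}$ for all $\xi\in V$. This bound holds, with the same constants, for all parameters in a neighbourhood of $(\lambda_{i},a_{i},p_{i})_{i\in\Lambda}$.
\item\label{it:discrete} If $\Gamma$ is discrete, then $|\widehat{\nu}(\xi)|\le C\exp(-c\log^{*}|\xi|)$ for all $\xi\in V$.
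\end{enumerate}
\end{thm}

The corollary in the introduction is a special case of part (\ref{it:discrete}).

\begin{cor}\label{cor:proj}
Let $V=\C$ and let $\nu$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The function $\widehat{P_{z}\nu}$ lies in $C_{0}(\R)$. It depends continuously, in the supremum norm, on $z\in S$ and on the parameters of $\nu$.
\item There are $C,c>0$ such that for all $z\in S$, $T\ge1$ and intervals $I\subset[0,1)$,
\[
\bigl|\nu\{w:T\cdot P_{z}w\in I+\Z\}-|I|\bigr|\le C(\log^{*}T)^{-c}.
\]
\end{enumerate}
\end{cor}

In the homogeneous case neither conformality nor low dimension is needed. For typical parameters a power decay was obtained in \cite{So2}. The following theorem is proved in Section \ref{sec:affine}.

\begin{thm}\label{thm:affine}
Let $A$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than $1$, and suppose that the set of eigenvalues contains no Pisot family. Let $\nu$ be an irreducible self-affine measure for $\{A^{-1}w+a_{i}\}_{i\in\Lambda}$, with positive weights. Then there are $C,c>0$ with
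\[
|\widehat{\nu}(\xi)|\le C\exp(-c\log^{*}|\xi|)\quad\text{for all }\xi\in\R^{d}.
\]
\end{thm}

\begin{rem}
We do not know the optimal rates. They are not powers of $|\xi|$, since Salem Bernoulli convolutions have no power decay \cite{Ka}.
\end{rem}

Both theorems are derived from the following finite form of Pisot's theorem.

\begin{thm}\label{thm:pisot}
Let $Q_{0}\in\R[X]$ be monic of degree $d\ge1$. Suppose that its roots have modulus greater than $1$, and that the set of roots contains no Pisot family. Then there are $0<\delta\le1/4$, $a_{0}\ge1$, and a neighbourhood $\mathcal{U}$ of $Q_{0}$ among the monic real polynomials of degree $d$, with the following property. Let $Q\in\mathcal{U}$, let $a\ge a_{0}$ be an integer, and let $(x_{j})_{j\ge0}$ be a real sequence with
\[
Q(\sigma)x=0\quad\text{and}\quad a_{0}\le\max_{0\le j<d}|x_{j}|\le e^{a}.
\]
Then $\sum_{j=0}^{b}\Vert x_{j}\Vert^{2}>\delta$, where $b=\lceil\exp(a^{4})\rceil$.
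\end{thm}

\section{Proof of Theorem \ref{thm:pisot}}\label{sec:pisot}

The first lemma is a form of the closedness theorem of Salem, extended to families by Cantor \cite{C1}. We recall the argument in order to have the exact statement we need.

\begin{lem}\label{lem:closed}
Let $d\ge1$, and let $Z\subset\{|z|>1\}$ be a finite set which contains no Pisot family. Then for some $\epsilon>0$, the $\epsilon$-neighbourhood of $Z$ contains no Pisot family with at most $d$ elements.
\end{lem}

\begin{proof}
Suppose that $F_{n}$ are Pisot families with at most $d$ elements, which lie within $o(1)$ of $Z$. Let $R_{n}$ be their minimal polynomials, and put $R_{n}^{*}(z)=z^{\deg R_{n}}R_{n}(1/z)$. If $R_{n}=\pm R_{n}^{*}$, then $\deg R_{n}\le2d$ and the coefficients of $R_{n}$ are bounded. If this happened infinitely often, one family would recur and would lie in $Z$. So we may assume that $g_{n}=R_{n}/R_{n}^{*}$ is not constant.

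The function $g_{n}$ has integer Taylor coefficients, $|g_{n}(0)|\ge1$, and $|g_{n}|=1$ on the unit circle. Let $B_{n}$ be the Blaschke product with zeros $1/\rho$, $\rho\in F_{n}$. Then $g_{n}B_{n}$ is holomorphic and bounded by $1$ in the disc. Along a subsequence $B_{n}\to B$ and $g_{n}B_{n}\to f$ locally uniformly. Here $|f|\le1$, and $B$ is a finite Blaschke product whose zeros are inverses of points of $Z$. The Taylor coefficients of $g_{n}$ converge to those of $g=f/B$, so each of them is eventually constant. Hence $g$ has integer coefficients, and it is rational.

Since $|g|\le1/|B|$, there is no pole of $g$ on the unit circle. If there were a pole in the disc, then by Fatou's lemma its inverse would belong to a Pisot family contained in $Z$. So $g$ is holomorphic on the closed disc, and $|g|\le1$ there. As $|g(0)|\ge1$, it is a constant $u=\pm1$.

Fix $n$ so large that $g_{n}-u$ vanishes at $0$ to order greater than $d$. For $s>1$ close to $1$, the function $g_{n}-su$ then has more than $d$ zeros in the disc. But its winding number along the circle is zero, since $|g_{n}|=1<s$ there, and it has at most $d$ poles in the disc. This is a contradiction.
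\end{proof}

The next proposition is the core of the paper. It makes no arithmetic assumption on $Q$.

\begin{prop}\label{prop:key}
Let $d\ge1$ and $B\ge2$, and set $\delta=B^{-2}(4B)^{-2d}$. Let $a$ be an integer which is large in terms of $d$ and $B$, and let $b=\lceil\exp(a^{4})\rceil$. Let $Q\in\R[X]$ be monic of degree $d$ with $\Vert Q\Vert_{1}\le B$, and let $x$ be a real sequence with $Q(\sigma)x=0$. Assume that
\begin{enumerate}
\item $|x_{j}|\le e^{a}$ for $0\le j<d$;
\item\label{it:nonzero} among any $d$ consecutive terms, one has modulus at least $1$;
\item $\sum_{j=0}^{b}\Vert x_{j}\Vert^{2}\le\delta$.
\end{enumerate}
Then there is a monic irreducible $R\in\Z[X]$ which has at least one and at most $d$ roots of modulus $\ge1$, and each of these is within $b^{-1/(3d)}$ of a root of $Q$.
\end{prop}

\begin{proof}
Implied constants depend only on $d$ and $B$. Let $N_{j}$ be an integer nearest to $x_{j}$, for $0\le j\le b$. By induction $|x_{j}|\le e^{a}B^{j}$, and so $|N_{j}|\le2e^{a}B^{j}$. Define $\eta=Q(\sigma)N=Q(\sigma)(N-x)$ on the range $0\le j\le b-d$. Then
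\begin{equation}\label{eq:eta}
\Vert\eta\Vert_{2}\le B\sqrt{\delta}=(4B)^{-d}.
\end{equation}
Put $M=\lfloor b/2\rfloor$, $\Delta_{-1}=1$, and $\Delta_{m}=\det(N_{h+i})_{0\le h,i\le m}$ for $0\le m\le M$.

\emph{Step 1: the determinants vanish.} Let $d\le m\le M$. For $i=m,m-1,\dots,d$, add to column $i$ the combination of the preceding $d$ columns given by $Q$. The column becomes $(\eta_{h+i-d})_{h}$. Each of the first $d$ columns has Euclidean norm at most $2e^{a}B^{d}(2B)^{m}$. By Hadamard's inequality and (\ref{eq:eta}),
\[
|\Delta_{m}|\le\bigl(2e^{a}B^{d}(2B)^{m}\bigr)^{d}(4B)^{-d(m+1-d)}=O\bigl((e^{a}2^{-m})^{d}\bigr).
\]
As $\Delta_{m}$ is an integer and $a$ is large, $\Delta_{m}=0$ for $2a\le m\le M$.

\emph{Step 2: a short recurrence.} Let $k\ge0$ be least such that $\Delta_{m}=0$ for all $k\le m\le M$. Then $k\le2a$ and $\Delta_{k-1}\ne0$. Hence there is a monic $P\in\Q[X]$ of degree $k$ such that $L=P(\sigma)N$ satisfies $L_{j}=0$ for $j<k$. By Cramer's rule $\Delta_{k-1}P$ has integer coefficients, of size $e^{O(a^{2})}$.

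Following Kronecker, suppose that $k\le m\le M$ and that $L_{j}=0$ for all $j<m$. Column operations given by $P$ turn the entry $(h,i)$ of $\Delta_{m}$ into $L_{h+i-k}$, for each $i\ge k$. These entries vanish when $h+i<m+k$, and in particular when $h<k$. Therefore
\[
0=\Delta_{m}=\pm\Delta_{k-1}L_{m}^{m-k+1}.
\]
By induction $L_{j}=0$ for all $j\le M$. So there is an infinite rational sequence $U$ with $P(\sigma)U=0$ and $U_{j}=N_{j}$ for $j\le M+k$.

\emph{Step 3: isolating one root.} Let $P_{0}\in\Z[X]$ be a primitive generator of the ideal of rational polynomials which annihilate $U$. It divides $\Delta_{k-1}P$ in $\Z[X]$. By (\ref{it:nonzero}) we have $U_{j}\ne0$ for some $j\ge k$, so $P_{0}$ is not a monomial. Write $P_{0}=RT$ in $\Z[X]$, where $R$ is irreducible of degree $n\ge1$ and $R(0)\ne0$. The sequence $u=T(\sigma)U$ is nonzero and is annihilated by $R$. Thus $u_{0},\dots,u_{n-1}$ are not all zero. Moreover $u_{j}\in\Z$ for $j\le M$.

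For a root $\rho$ of $R$ put $R_{\rho}=R/(X-\rho)$ and $\gamma_{\rho}=(R_{\rho}(\sigma)u)_{0}$. Since $(\sigma-\rho)R_{\rho}(\sigma)u=0$,
\begin{equation}\label{eq:gamma}
(R_{\rho}(\sigma)u)_{j}=\gamma_{\rho}\rho^{j}\quad\text{for all }j\ge0 .
\end{equation}
By Gauss's lemma the coefficients of $R_{\rho}$ are algebraic integers. They are polynomials in $\rho$ of degrees $0,1,\dots,n-1$, so they are linearly independent over $\Q$. Hence $\gamma_{\rho}$ is a nonzero algebraic integer in $\Q(\rho)$, and its norm is $\prod_{\rho'}\gamma_{\rho'}$, where $\rho'$ runs over the roots of $R$.

From (\ref{eq:mahler}) we get that $\Mah(R)$, $\Vert T\Vert_{1}$ and $\Vert R_{\rho}\Vert_{1}$ are at most $e^{O(a^{2})}$. It follows that $|\gamma_{\rho}|\le e^{O(a^{2})}$ for every $\rho$. As $n\le2a$,
\begin{equation}\label{eq:norm}
1\le\prod_{\rho'}|\gamma_{\rho'}|\le e^{O(a^{3})}\qquad\text{and}\qquad|\gamma_{\rho}|\ge e^{-O(a^{3})}.
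\end{equation}

\emph{Step 4: integrality.} By (\ref{eq:gamma}), $\gamma_{\rho}\rho^{M-n}$ is an algebraic integer. If $\rho$ had negative valuation at a prime $\mathfrak{p}$ of $\Q(\rho)$, then $\mathfrak{p}^{M-n}$ would divide $\gamma_{\rho}$. The norm of $\gamma_{\rho}$ would then have modulus at least $2^{M-n}$, contrary to (\ref{eq:norm}). So $\rho$ is an algebraic integer, and we may take $R$ to be monic. Since $R(0)\ne0$, some root has modulus at least $1$.

\emph{Step 5: location of the roots.} Let $\rho$ be any root with $|\rho|\ge1$, and set $W=R_{\rho}T$. By (\ref{eq:gamma}) we have $(W(\sigma)N)_{j}=\gamma_{\rho}\rho^{j}$ for $j\le M$. Applying $Q(\sigma)$ gives
\[
(W(\sigma)\eta)_{j}=Q(\rho)\gamma_{\rho}\rho^{j}\quad\text{for }0\le j\le M-d .
\]
Taking $\ell^{2}$ norms and using $|\rho|\ge1$,
\[
|Q(\rho)|\,|\gamma_{\rho}|\sqrt{M-d+1}\le\Vert W\Vert_{1}\Vert\eta\Vert_{2}\le e^{O(a^{2})}.
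\]
With (\ref{eq:norm}) this yields $|Q(\rho)|\le e^{O(a^{3})}b^{-1/2}\le b^{-1/3}$. Hence $\rho$ is within $b^{-1/(3d)}$ of a root of $Q$. By (\ref{eq:sep}) distinct roots of $R$ are at distance at least $e^{-O(a^{3})}$, which exceeds $2b^{-1/(3d)}$. So each root of $Q$ accounts for at most one such $\rho$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pisot}]
Let $Z$ be the set of roots of $Q_{0}$. Take $\epsilon$ as in Lemma \ref{lem:closed}, with $\epsilon<|z|-1$ for all $z\in Z$. Let $\mathcal{U}$ be a compact neighbourhood of $Q_{0}$ such that the roots of its members are within $\epsilon/2$ of $Z$. Let $B\ge2$ bound $\Vert Q\Vert_{1}$ on $\mathcal{U}$, and take $\delta$ from Proposition \ref{prop:key}.

The negative powers of the companion matrices of $Q\in\mathcal{U}$ are uniformly bounded. So if $a_{0}$ is large, the assumption $\max_{j<d}|x_{j}|\ge a_{0}$ implies condition (\ref{it:nonzero}) of the proposition. Suppose that the sum in the theorem is at most $\delta$, and let $R$ be the resulting polynomial. For large $a_{0}$ its roots of modulus $\ge1$ lie within $\epsilon$ of $Z$, so none is on the unit circle. They form a Pisot family with at most $d$ elements, which contradicts the choice of $\epsilon$.
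\end{proof}

\section{Proof of Theorem \ref{thm:affine}}\label{sec:affine}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Apply Theorem \ref{thm:pisot} to the characteristic polynomial $Q_{0}$ of $A$, and let $B=\Vert Q_{0}\Vert_{1}$. By irreducibility and the Cayley--Hamilton theorem, the vectors $A^{-j}(a_{i}-a_{i'})$ with $0\le j<d$ span $\R^{d}$. So given $\xi$ there is $v=a_{i}-a_{i'}$ such that the numbers
\[
x_{m}=\langle\xi,A^{m}v\rangle,\qquad Y_{m}=\max_{0\le l<d}|x_{m+l}|\qquad(m\in\Z)
\]
satisfy $Y_{1-d}\ge c_{0}|\xi|$, where $c_{0}>0$ does not depend on $\xi$. We have $Q_{0}(\sigma)x=0$ and $Y_{m+1}\le BY_{m}$, and $Y_{m}\to0$ as $m\to-\infty$. By (\ref{eq:two}),
\begin{equation}\label{eq:product}
|\widehat{\nu}(\xi)|=\prod_{m\le0}\Bigl|\sum_{i}p_{i}\,e(\langle\xi,A^{m}a_{i}\rangle)\Bigr|\le\exp\Bigl(-c\sum_{m\le0}\Vert x_{m}\Vert^{2}\Bigr).
\end{equation}

For an integer $a$ with $e^{a}\le c_{0}|\xi|$, let $m(a)\le0$ be the least $m$ with $Y_{m}\ge e^{a}/B$. Then $Y_{m(a)}<e^{a}$. If $a$ is large and $e^{t(a)}\le c_{0}|\xi|$, then
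\[
m(t(a))-m(a)\ge\frac{t(a)-a}{\log B}-1>\lceil\exp(a^{4})\rceil .
\]
By Theorem \ref{thm:pisot}, the indices $m(a)\le m<m(t(a))$ contribute at least $\delta$ to the sum in (\ref{eq:product}). Use this along the orbit under $t$ of a fixed large integer. By (\ref{eq:tower}) we obtain at least $\frac{1}{3}\log^{*}|\xi|-C$ disjoint ranges of indices, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:proj}}\label{sec:main}

\subsection{Reductions}

First we observe that there is $\theta\in\Gamma$, with $|\theta|>1$, such that $\{\theta,\overline{\theta}\}$ contains no Pisot family. For discrete $\Gamma$ this is the hypothesis. Otherwise the closure of $\Gamma$ in $V\setminus\{0\}$ contains a one-parameter subgroup, and hence a transcendental number of modulus greater than $1$. By Lemma \ref{lem:closed}, any $\theta\in\Gamma$ close enough to that number will do. Fix $\theta$ and an expression of it as a monomial in the $\lambda_{i}^{\pm1}$. Let $\delta,a_{0},\mathcal{U}$ be given by Theorem \ref{thm:pisot} for $Q_{0}=(X-\theta)(X-\overline{\theta})$.

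Next we use the familiar device of pairing words with equal contraction (see e.g. \cite{So1}). The measure $\nu$ is also generated by the compositions of one, two or three of the maps, each taken with a third of its product weight. This does not change $\Gamma$. If $w_{i}$ is the fixed point of $\varphi_{i}$, then $\varphi_{i}\varphi_{j}-\varphi_{j}\varphi_{i}$ is the constant
\[
v_{ij}=(1-\lambda_{i})(1-\lambda_{j})(w_{i}-w_{j}).
\]
If all $\lambda_{i}$ are real, then the $v_{ij}$ span $V$ over $\R$ by irreducibility. If some $\lambda_{k}$ is not real, then any nonzero $v_{ij}$ spans $V$ together with $\lambda_{k}v_{ij}=\varphi_{k}\varphi_{i}\varphi_{j}-\varphi_{k}\varphi_{j}\varphi_{i}$. So after enlarging $\Lambda$ there are two distinguished pairs of maps, such that the maps in each pair have the same contraction, and the two differences of translations $v_{1},v_{2}$ span $V$ over $\R$.

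Let $\mathcal{N}$ be a small neighbourhood of this weighted system, among the systems indexed by $\Lambda$ in which each distinguished pair still has a common contraction. Small perturbations of the original parameters give members of $\mathcal{N}$. For a member of $\mathcal{N}$ we define $\Gamma,\theta,v_{1},v_{2}$ by the same formulas. We take $\mathcal{N}$ so small that $(X-\theta)(X-\overline{\theta})\in\mathcal{U}$ and $\max_{l}|\re(\zeta v_{l})|\ge c|\zeta|$ for all $\zeta\in V$. The lemmas below concern an arbitrary member of $\mathcal{N}$, and all constants are uniform over $\mathcal{N}$.

Write $h=|\widehat{\nu}|$ and $r=\min|\lambda_{i}|$, and fix an index $1\in\Lambda$. Let $(i,i')$ be a distinguished pair with $p_{i}\le p_{i'}$ and difference $v$. By (\ref{eq:ssm}) and (\ref{eq:two}),
\begin{equation}\label{eq:sub}
h(\zeta)\le\sum_{k\in\Lambda}p_{k}h(\lambda_{k}\zeta)-4p_{i}\Vert\re(\zeta v)\Vert^{2}h(\lambda_{i}\zeta).
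\end{equation}
Say that $H:V\setminus\{0\}\to[0,1]$ is \emph{harmonic beyond} $R$ if $H(\zeta)=\sum_{k}p_{k}H(\lambda_{k}\zeta)$ for all $|\zeta|>R$. For such $H$, and also for $H=h$, iteration gives
\begin{equation}\label{eq:max}
H(\zeta)\le\sup\{H(\eta):rR<|\eta|\le R\}\quad\text{for }|\zeta|>R .
\end{equation}
Let $I_{1},I_{2},\dots$ be independent random indices with law $(p_{k})$, and put $\Pi_{n}=\lambda_{I_{1}}\cdots\lambda_{I_{n}}$.

\begin{lem}\label{lem:inv}
If $H$ is harmonic beyond $R$, then for $i\in\Lambda$ and $|\zeta|>R$,
\[
|H(\zeta)-H(\lambda_{i}\zeta)|\le C\bigl(\log(|\zeta|/R)\bigr)^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $n\ge1$ be the largest integer with $r^{n-1}|\zeta|>R$. Then $H(\zeta)=\E H(\Pi_{n}\zeta)$ and $H(\lambda_{i}\zeta)=\E[H(\Pi_{n}\zeta)\mid I_{1}=i]$. Let $N$ be the number of occurrences of $i$ among $I_{1},\dots,I_{n}$. Since $\Pi_{n}$ is symmetric in the indices, the conditional expectation equals $\E[H(\Pi_{n}\zeta)N/(np_{i})]$. So the difference is at most $\E|N/(np_{i})-1|\le(np_{i})^{-1/2}$.
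\end{proof}

\subsection{Discrete groups}

In this subsection $\Gamma$ is discrete. We must keep track of the index $K=[\Gamma:\lambda_{1}^{\Z}]<\infty$.

\begin{lem}\label{lem:hit}
Let $G(\gamma)$ be the probability that $\gamma\Pi_{n}=1$ for some $n\ge0$. There are $C,c>0$ such that $G(\gamma)\ge c/K$ for all $\gamma\in\Gamma$ with $\log|\gamma|\ge CK^{4}$.
\end{lem}

\begin{proof}
The function $G$ is harmonic beyond $1$. The set
\[
\mathcal{A}=\{\gamma'\in\Gamma:r\le|\gamma'/\gamma|\le1/r\}
\]
has $O(K)$ elements, and the sequence $\Pi_{n}^{-1}$ always visits it. So $G(\gamma')\ge1/|\mathcal{A}|$ for some $\gamma'\in\mathcal{A}$.

Write $\gamma'/\gamma$ as a product of factors $\lambda_{i}^{\pm1}$, and order them as follows. Start from $\gamma$. While factors of both kinds remain, use a contracting one if the current modulus is at least $|\gamma|$, and an expanding one otherwise. After that the modulus moves monotonically to $|\gamma'|$. The resulting path stays in $\mathcal{A}$, and after erasing loops it has $O(K)$ steps. By Lemma \ref{lem:inv},
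\[
|G(\gamma)-G(\gamma')|=O\bigl(K(\log|\gamma|)^{-1/2}\bigr).
\]
This is at most $1/(2|\mathcal{A}|)$ if $\log|\gamma|\ge CK^{4}$ with $C$ large.
\end{proof}

\begin{prop}\label{prop:discrete}
We have $h(\xi)\le C\exp(-cK^{-1}\log^{*}|\xi|)$ for all $\xi\in V$.
\end{prop}

\begin{proof}
Put $D(a)=\sup\{h(\zeta):|\zeta|\ge e^{a/4}\}$. We claim that for integers $a\ge\max\{C,K\}$,
\begin{equation}\label{eq:step}
D(t(a))\le(1-c/K)\,D(a).
\end{equation}
Starting from the least such $a$, by (\ref{eq:tower}) this can be applied at least $\frac{1}{3}\log^{*}|\xi|-C-K$ times before $e^{a/4}$ exceeds $|\xi|$. So the claim implies the proposition.

Let $|\zeta|\ge e^{t(a)/4}$. Choose $\eta\in\zeta\Gamma$ with $e^{a/2}\le|\eta|\le e^{a/2}/r$. Choose a distinguished pair $(i,i')$, with $p_{i}\le p_{i'}$, whose difference $v$ satisfies $|\re(\eta v)|\ge c|\eta|$. The sequence $x_{j}=\re(\eta\theta^{j}v)$ satisfies the assumptions of Theorem \ref{thm:pisot}. So with $b=\lceil\exp(a^{4})\rceil$, there are numbers $0\le s_{j}\le\Vert x_{j}\Vert^{2}$ with $\sum_{j=0}^{b}s_{j}=\delta$.

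Let $E_{j}$ be the event that $\zeta\Pi_{n}=\eta\theta^{j}$ and $I_{n+1}=i$ for some $n$. For $j\le b$ we have $\log|\zeta/(\eta\theta^{j})|\ge t(a)/4-Cb$, which is far larger than $K^{4}\le a^{4}$. By Lemma \ref{lem:hit} the probability of $E_{j}$ is at least $c/K$. Hence the random variable $Y=4\sum_{j}s_{j}1_{E_{j}}$ satisfies $0\le Y\le1$ and $\E Y\ge c/K$.

Now iterate (\ref{eq:sub}) along the walk $\zeta\Pi_{n}$, until its modulus first falls below $e^{a/2}$. All visits to the points $\eta\theta^{j}$ occur before that time, and the final modulus is at least $e^{a/4}$. Therefore
\[
h(\zeta)\le D(a)\,\E\prod_{j\le b}\bigl(1-4s_{j}1_{E_{j}}\bigr)\le D(a)\,\E e^{-Y}\le D(a)\bigl(1-\tfrac{1}{2}\E Y\bigr),
\]
which gives (\ref{eq:step}).
\end{proof}

\subsection{Groups with an element close to $1$}

\begin{lem}\label{lem:spiral}
For $\eta,\omega\in V$ with $\eta\ne0$ and $|\omega|=1$, we have $\int_{0}^{1}h(e^{u\omega}\eta)\,du\le C|\eta|^{-c}$.
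\end{lem}

\begin{proof}
Let $m(s)$ be the supremum of the $\nu$-measures of strips of width $s$, or of intervals of length $s$ if $V=\R$. The attractor contains pairs of points differing by $v_{1}$ and by $v_{2}$, so its width in each direction is at least $c$. Hence there are constants $n$ and $s_{0}$ such that each strip of width at most $s_{0}$ misses some cylinder of level $n$. By self-similarity $m(s)\le(1-\min_{i}p_{i}^{n})\,m(r^{-n}s)$ for $s\le s_{0}$, and so $m(s)\le Cs^{c}$.

For $w,w'\in V$ put $\phi(u)=\re(e^{u\omega}\eta(w-w'))$ and $\psi=\phi'$. Then $\psi''-2\re(\omega)\psi'+\psi=0$, so $|\psi|+|\psi'|\ge c|\psi(0)|$ on $[0,1]$. Each of the functions $\psi'$ and $\psi\pm\psi'$ has the form $\re(\beta e^{u\omega})$. It thus vanishes identically or has at most one zero in $[0,1]$. So $[0,1]$ splits into at most four intervals, on each of which $\psi$ is monotone and one of $|\psi|,|\psi'|$ is at least $c|\psi(0)|$ throughout. By van der Corput's lemma,
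\[
\Bigl|\int_{0}^{1}e(\phi(u))\,du\Bigr|\le C\min\{1,|\re(\omega\eta(w-w'))|^{-1/2}\}.
\]
Integrating with respect to $\nu\times\nu$ gives
\[
\int_{0}^{1}h(e^{u\omega}\eta)^{2}\,du\le C\,m(2|\eta|^{-1/2})+C|\eta|^{-1/4}.
\]
The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:dense}
Let $q\ge2$ be an integer, and let $\xi\in V$ with $y=\log|\xi|>0$. Suppose that $\tau\in V$ satisfies $0<|\tau|\le1/q$, that $e^{\tau}$ is a product of $W$ factors $\lambda_{i}^{\pm1}$, and that $W/|\tau|\le y^{1/4}$. Then $h(\xi)\le Cq^{-c}$.
\end{prop}

\begin{proof}
We have $q\le y^{1/4}$, so we may assume that $y$ is large. Put $R=\sqrt{q}$ and $J=\lfloor1/|\tau|\rfloor$. Let $H$ be the function which equals $h$ on $\{0<|\zeta|\le R\}$ and is harmonic beyond $R$. By (\ref{eq:sub}) we have $h\le H$. Define
\[
\widetilde{H}(\zeta)=\frac{1}{J}\sum_{j=0}^{J-1}H(e^{j\tau}\zeta).
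\]
Each $e^{j\tau}$ here is a product of at most $y^{1/4}$ factors $\lambda_{i}^{\pm1}$. By Lemma \ref{lem:inv},
\[
h(\xi)\le H(\xi)\le\widetilde{H}(\xi)+Cy^{1/4}y^{-1/2}\le\widetilde{H}(\xi)+C/q .
\]

The function $\widetilde{H}$ is harmonic beyond $eR$. By (\ref{eq:max}) it suffices to bound $\widetilde{H}(\eta)$ for $reR<|\eta|\le eR$. For such $\eta$ we have $|e^{j\tau}\eta|\le e^{2}R$. Hence $H(e^{j\tau}\eta)\le\sum_{s}h(e^{j\tau}s\eta)$, where $s$ runs over the boundedly many products of contractions with $|s|\ge re^{-2}$, including the empty product. Put $\omega=\tau/|\tau|$. For each $s$ the function $u\mapsto h(e^{u\omega}s\eta)$ is $CR$-Lipschitz on $[0,1]$. Since $1/2\le J|\tau|\le1$, Lemma \ref{lem:spiral} gives
\[
\frac{1}{J}\sum_{j<J}h(e^{j\tau}s\eta)\le2\int_{0}^{1}h(e^{u\omega}s\eta)\,du+CR|\tau|\le CR^{-c}+Cq^{-1/2}.
\]
Summing over $s$ completes the proof.
\end{proof}

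\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (\ref{it:discrete}) follows from Proposition \ref{prop:discrete}. For part (\ref{it:general}), consider a system in a smaller neighbourhood, whose closure lies in the interior of $\mathcal{N}$. Let $y=\log|\xi|$ be large, and set
\[
L=y^{1/5},\qquad q=\bigl\lceil(\log^{*}y)^{1/(4|\Lambda|)}\bigr\rceil .
\]
The group $(V\setminus\{0\})/\lambda_{1}^{\Z}$ is compact, of dimension at most $2$. Apply the pigeonhole principle to the powers of $\lambda_{i}$ in this group. We get integers $n_{i},m_{i}$ and $\tau_{i}\in V$ with
\[
\lambda_{i}^{n_{i}}=\lambda_{1}^{m_{i}}e^{\tau_{i}},\qquad1\le n_{i}\le Cq^{2},\quad|m_{i}|\le Cq^{2},\quad|\tau_{i}|\le1/q .
\]
We make the same choice for equal contractions, and take $n_{1}=m_{1}=1$ and $\tau_{1}=0$.

Suppose that $|\tau_{i}|\ge1/L$ for some $i$. Since $Cq^{2}L\le y^{1/4}$, Proposition \ref{prop:dense} gives $h(\xi)\le Cq^{-c}$, which is a bound of the required form.

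Otherwise put $\lambda_{i}'=\lambda_{i}e^{-\tau_{i}/n_{i}}$, and keep the translations and weights. Then $|\lambda_{i}'-\lambda_{i}|\le C/L$, so the new system belongs to $\mathcal{N}$. Let $\nu'$ be its measure. We have $\lambda_{1}'=\lambda_{1}$ and $(\lambda_{i}')^{n_{i}}=\lambda_{1}^{m_{i}}$. So the new group is discrete, and its index satisfies
\[
K\le\prod_{i}n_{i}\le Cq^{2|\Lambda|}\le C(\log^{*}y)^{1/2}.
\]
The measure $\nu$ is the law of $\sum_{n\ge0}\Pi_{n}a_{I_{n+1}}$. Using the same indices for $\nu'$, we see that $|\widehat{\nu}(\eta)-\widehat{\nu'}(\eta)|\le C|\eta|/L$. Now apply (\ref{eq:max}) to $h$ with $R=\sqrt{L}$, and Proposition \ref{prop:discrete} to $\nu'$. As $\log^{*}(r\sqrt{L})\ge\log^{*}y-C$, we obtain
\[
h(\xi)\le\sup_{r\sqrt{L}<|\eta|\le\sqrt{L}}|\widehat{\nu'}(\eta)|+CL^{-1/2}\le C\exp\bigl(-c(\log^{*}y)^{1/2}\bigr)+CL^{-1/2}.
\]
This is again at most $C(\log^{*}|\xi|)^{-c}$, and the theorem is proved.
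\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
We have $\widehat{P_{z}\nu}(u)=\widehat{\nu}(u\overline{z})$. For $u$ in a bounded interval this depends continuously on $z$ and on the parameters, uniformly in $u$. For large $|u|$ it is small by Theorem \ref{thm:main}, uniformly in $z$ and locally uniformly in the parameters. This proves the first part. By the Erd\H{o}s--Tur\'an inequality, for every $m\ge1$ the left hand side in the second part is at most
\[
\frac{C}{m}+C\sum_{k=1}^{m}\frac{|\widehat{\nu}(kT\overline{z})|}{k}.
\]
Take $m=\log^{*}T$ and apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{BKS}

\bibitem[ARW]{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, Absolutely continuous convolutions and projections of fractal measures, arXiv:2609.36035.

\bibitem[BB]{BB} S. Baker and A. Banaji, Self-similar and self-conformal measures with slow Fourier decay, arXiv:2602.05593.

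\bibitem[BKS]{BKS} S. Baker, O. Khalil and T. Sahlsten, Fourier decay from $L^{2}$-flattening, arXiv:2407.16699.

\bibitem[Br]{Br} J. Br\'emont, Self-similar measures and the Rajchman property, Ann. H. Lebesgue 4 (2021).

\bibitem[BS]{BS} A. Bufetov and B. Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, Adv. Math. 260 (2014).

\bibitem[C1]{C1} D. G. Cantor, On sets of algebraic integers whose remaining conjugates lie in the unit circle, Trans. Amer. Math. Soc. 105 (1962).

\bibitem[C2]{C2} D. G. Cantor, Power series with integral coefficients, Bull. Amer. Math. Soc. 69 (1963).

\bibitem[Er]{Er} P. Erd\H{o}s, On the smoothness properties of a family of Bernoulli convolutions, Amer. J. Math. 62 (1940).

\bibitem[FY]{FY} D.-J. Feng and T.-H. Yi, On the Rajchman property of homogeneous self-affine measures, arXiv:2609.23474.

\bibitem[JS]{JS} X. Jin and T. Sahlsten, Diophantine conditions for absolute continuity of projections for self-similar measures, arXiv:2611.12607.

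\bibitem[Ka]{Ka} J.-P. Kahane, Sur la distribution de certaines s\'eries al\'eatoires, M\'em. Soc. Math. France 25 (1971).

\bibitem[LS]{LS} J. Li and T. Sahlsten, Trigonometric series and self-similar sets, J. Eur. Math. Soc. 24 (2022).

\bibitem[Ma]{Ma} K. Mahler, An inequality for the discriminant of a polynomial, Michigan Math. J. 11 (1964).

\bibitem[MS]{MS} J. Marshall-Maldonado and B. Solomyak, Quantitative weak mixing for typical Salem substitution suspension flows, arXiv:2601.15035.

\bibitem[Pi]{Pi} C. Pisot, La r\'epartition modulo 1 et les nombres alg\'ebriques, Ann. Scuola Norm. Sup. Pisa 7 (1938).

\bibitem[R1]{R1} A. Rapaport, A self-similar measure with dense rotations, singular projections and discrete slices, Adv. Math. 321 (2017).

\bibitem[R2]{R2} A. Rapaport, On self-similar measures with absolutely continuous projections and dimension conservation in each direction, arXiv preprint, September 2018.

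\bibitem[R3]{R3} A. Rapaport, On the Rajchman property for self-similar measures on $\R^{d}$, Adv. Math. 403 (2022).

\bibitem[Sa1]{Sa1} R. Salem, Sets of uniqueness and sets of multiplicity, Trans. Amer. Math. Soc. 54 (1943).

\bibitem[Sa2]{Sa2} R. Salem, Algebraic numbers and Fourier analysis, Heath, Boston, 1963.

\bibitem[SS]{SS} P. Shmerkin and B. Solomyak, Absolute continuity of complex Bernoulli convolutions, Math. Proc. Cambridge Philos. Soc. 161 (2016).

\bibitem[So1]{So1} B. Solomyak, Fourier decay for self-similar measures, arXiv:1906.12164.

\bibitem[So2]{So2} B. Solomyak, Fourier decay for homogeneous self-affine measures, arXiv:2105.08129.

\bibitem[VY]{VY} P. P. Varj\'u and H. Yu, Fourier decay of self-similar measures and self-similar sets of uniqueness, Anal. PDE 15 (2022).

\end{thebibliography}

\end{document}
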